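\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{assump}{Assumption}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dBL}{d_{\rm BL}}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1}: #2\\}

\title[A direct proof of the mean-field limit over hypergraphs]{A direct proof of the mean-field limit of multi-agent systems over hypergraphs with unbounded rank}
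\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Large populations of non-identical agents that interact in groups can be modeled by differential equations over a weighted hypergraph. Ayi, Pouradier Duteil and Poyato showed that, for dense hypergraphs of unbounded rank, such systems converge, up to a subsequence and a relabeling, to a Vlasov equation driven by a hypergraphon. We give a short and self-contained proof of their theorem. The agents are compared directly with the characteristics of the limit equation through one Gr\"onwall estimate, whose source term is handled by one second-moment computation. No intermediate McKean system, stability estimate for the Vlasov equation or Fourier analysis is needed, and the compactness of the hypergraphs is proved by sorting the agents. The argument also dispenses with the Sobolev regularity and the symmetry of the kernels, the absence of loops, and the equality of the initial laws.
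\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Mean-field theory replaces a large population of interacting agents by a single equation for its density. In the classical setting the agents are identical and meet two at a time. Many models of synchronization, contagion and opinion formation have neither feature: who influences whom is prescribed by a network, and the influence of a group is not the sum of the influences of its members. Both effects are present in the system
\begin{equation}\label{eq:system}
\frac{dX_i^N}{dt}=\sum_{\ell=1}^{N-1}\ \sum_{j_1,\ldots,j_\ell=1}^N w^{\ell,N}_{ij_1\cdots j_\ell}\,K_\ell(X_i^N,X_{j_1}^N,\ldots,X_{j_\ell}^N),\qquad X_i^N(0)=X^N_{i,0},
\end{equation}
for $N$ agents with states in $\R^d$. The kernel $K_\ell:\R^{d(\ell+1)}\to\R^d$ gives the force exerted by a group of $\ell$ agents. The deterministic weights $w^{\ell,N}_{ij_1\cdots j_\ell}$ form a hypergraph whose rank may be as large as $N$.

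Ayi, Pouradier Duteil and Poyato \cite{APP} identified the limit of \eqref{eq:system} as $N\to\infty$. The index $i$ becomes a label $\xi\in I:=[0,1)$, the weights become a sequence $w=(w_\ell)_{\ell\in\N}$ of bounded functions on $I^{\ell+1}$, and the law $\mu_t^\xi$ of the agent with label $\xi$ obeys
\begin{equation}\label{eq:vlasov}
\partial_t\mu_t^\xi+\divop_x\big(F_w[\mu_t](\cdot,\xi)\,\mu_t^\xi\big)=0,
\end{equation}
with the force
\begin{equation}\label{eq:force}
F_w[\mu_t](x,\xi):=\sum_{\ell=1}^\infty\int_{I^\ell}w_\ell(\xi,\xi_1,\ldots,\xi_\ell)\int_{\R^{d\ell}}K_\ell(x,x_1,\ldots,x_\ell)\prod_{k=1}^\ell d\mu_t^{\xi_k}(x_k)\,d\xi_1\cdots d\xi_\ell .
\end{equation}
The purpose of this article is to give a simpler proof of their result, \cite[Theorems 1.1 and 6.1]{APP}. We work under the following assumptions.

\begin{assump}[Kernels]\label{as:kernels}
The kernels satisfy
\[
|K_\ell|\le B_\ell,\qquad |K_\ell(x_0,\ldots,x_\ell)-K_\ell(y_0,\ldots,y_\ell)|\le L_\ell\sum_{k=0}^\ell|x_k-y_k|,
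\]
with $\sum_\ell B_\ell<\infty$ and $\sum_\ell \ell L_\ell<\infty$.
\end{assump}

\begin{assump}[Weights]\label{as:weights}
For some $W>0$, the bound $N^\ell|w^{\ell,N}_{ij_1\cdots j_\ell}|\le W$ holds for all values of the indices.
\end{assump}

\begin{assump}[Initial data]\label{as:data}
For each $N$ the variables $X^N_{1,0},\ldots,X^N_{N,0}$ are independent, and $\sup_N\frac1N\sum_{i=1}^N\E|X^N_{i,0}|<\infty$.
\end{assump}

All three follow from the hypotheses of \cite{APP}. There the weights are nonnegative, and the summability of $B_\ell$ is required in the stronger form $\sum_\ell\sqrt{\ell!}\,\eta^{-\ell}B_\ell<\infty$ for some $\eta>0$. That paper assumes in addition that $K_\ell\in H^{d(\ell+1)/2+\varepsilon}$ with a weighted summability condition on the norms, that kernels and weights are symmetric, that there are no loops, and that the initial data have a common law. Informally, we prove the following.

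\begin{theo}\label{theo:informal}
Under Assumptions \ref{as:kernels}--\ref{as:data}, one can relabel the agents and extract a subsequence so that the weights converge in cut distance to some $w=(w_\ell)_{\ell\in\N}$ with $|w_\ell|\le W$, and the laws of the agents converge to a solution of \eqref{eq:vlasov}--\eqref{eq:force}.
\end{theo}

The precise statements are Theorem \ref{theo:main}, for identically distributed data as in \cite{APP}, and Corollary \ref{cor:non-iid}, for the general case.

The proof in \cite{APP} goes through an intermediate system of independent agents, whose laws solve a Vlasov equation with the discrete weights. Two Vlasov solutions must then be compared. This calls for a stability estimate in cut distance, which is obtained by Fourier inversion of the kernels and is the reason for the Sobolev assumption. We instead insert the characteristics of the \emph{limit} equation into \eqref{eq:system} and show that they almost solve it. The discrete weights are then tested only against functions that do not depend on $N$, and for such functions a density argument suffices. The randomness of the initial data is dealt with in the same computation.

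The article has the following plan. Section \ref{sec:preliminaries} reviews related work, fixes the setting and proves the compactness of the weights. Section \ref{sec:characteristics} builds the limit characteristics, and Section \ref{sec:consistency} contains the second-moment computation. The theorem is proved in Section \ref{sec:mean-field}, and Section \ref{sec:conclusions} gathers some final comments. Apart from elementary measure theory, the proof uses only the Picard--Lindel\"of theorem in a Banach space, Gr\"onwall's lemma, Prokhorov's theorem and weak compactness in $L^2$.

\medskip

\noindent{\bf Notation:}\\
We write $\nu$ for the Lebesgue measure on $I$, and $\bxi=(\xi_1,\ldots,\xi_\ell)$. Points of $\cZ:=\R^d\times I$ are denoted by $z=(x,\xi)$ or $z_k=(x_k,\xi_k)$. The intervals $I_i^N:=[\frac{i-1}N,\frac iN)$ are called \emph{cells}, and a function on $I^r$ is an \emph{$N$-step function} if it is constant on products of cells. A \emph{box} is a product of Borel subsets of $I$, called its \emph{sides}. Finally,
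\[
B:=W\sum_{\ell=1}^\infty B_\ell,\qquad L:=W\sum_{\ell=1}^\infty(\ell+1)L_\ell .
\]

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Mean-field limits on graphs and hypergraphs}

We recall the closest results and indicate what we take from them.

\medskip
\noindent$\diamond$ {\bf (Exchangeable systems)} Solving the Vlasov equation along its characteristics goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Do}. Comparing each agent with a limit trajectory that has the same initial datum is the coupling method presented by Sznitman \cite{Sz}. We use both ideas.

\medskip
\noindent$\diamond$ {\bf (Binary interactions)} Vlasov equations on graphons were derived in \cite{CM}, and convergence of the weights in cut norm was shown to suffice in \cite{BCW,BCN}. The method of Bayraktar, Chakraborty and Wu \cite{BCW} is the closest to ours. They treat Lipschitz kernels by truncating them and approximating them by sums of products, and reach general graphons by combining a law of large numbers for regular graphons with a stability theorem. Propagation of independence through an intermediate system is developed in \cite{JPS}. For adaptive weights, Zhou \cite{Zh} and Cabrera-Nyst and Poyato \cite{CP} prove joint compactness results for weights and states and allow different initial laws. Both works also pass through an intermediate system and a stability estimate. Regarding the pair (state, label) as one enlarged label, as we do in Section \ref{sec:characteristics}, is a point of view found in \cite{Zh}.

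\medskip
\noindent$\diamond$ {\bf (Higher-order interactions)} Hypergraphs of bounded rank are considered in \cite{CKK,KX}, and interactions of a fixed order, later sent to infinity, in \cite{PRT}. For unbounded rank we know of no proof other than that of \cite{APP}, where the compactness of the weights is quoted from \cite{RS}.

\subsection{Functional setting}

For probability measures on $\R^d$, let $\dBL(\rho,\rho')$ be the supremum of $\int\phi\,d(\rho-\rho')$ over all $1$-Lipschitz functions $\phi$ with $|\phi|\le1$. This distance is at most $2$ and metrizes narrow convergence. We denote by $\mathcal P_\nu(\cZ)$ the set of Borel families $(\mu^\xi)_{\xi\in I}$ of probability measures on $\R^d$, each identified with the measure $d\mu^\xi(x)\,d\xi$ on $\cZ$. For $1\le p<\infty$ we set
\begin{equation}\label{eq:dp}
d_{p,\nu}(\mu,\bar\mu):=\Big(\int_I\dBL(\mu^\xi,\bar\mu^\xi)^p\,d\xi\Big)^{1/p},\qquad\text{so that}\qquad d_{p,\nu}^{\,p}\le 2^{p-1}d_{1,\nu}.
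\end{equation}
As in \cite{APP}, a narrowly continuous curve $(\mu_t)_{t\ge0}$ in $\mathcal P_\nu(\cZ)$ is a \emph{distributional solution} of \eqref{eq:vlasov}--\eqref{eq:force} if, for all $T>0$ and $\psi\in C^1_c([0,T)\times\R^d\times[0,1])$,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\cZ\big(\partial_t\psi+F_w[\mu_t]\cdot\nabla_x\psi\big)\,d\mu_t\,dt=-\int_\cZ\psi(0,\cdot)\,d\mu_0 .
\end{equation}

Under Assumption \ref{as:kernels}, system \eqref{eq:system} is globally Lipschitz and has a unique global solution. For $\xi\in I^N_i$ and $\xi_k\in I^N_{j_k}$ we put
\[
X^N_t(\xi):=X^N_i(t),\qquad \mu_t^{N,\xi}:=\delta_{X^N_t(\xi)},\qquad \lambda^{N,\xi}:=\Law(X^N_{i,0}),\qquad w^N_\ell(\xi,\bxi):=N^\ell w^{\ell,N}_{ij_1\cdots j_\ell},
\]
with $w^N_\ell:=0$ for $\ell\ge N$. In particular $|w_\ell^N|\le W$ and $\E\mu_t^{N,\xi}=\Law(X_t^N(\xi))$.

A \emph{relabeling} is a map $\Phi:I\to I$ that permutes the $N$ cells by translations. It is a measure-preserving bijection. We write $f^\Phi(\xi_1,\ldots,\xi_r):=f(\Phi(\xi_1),\ldots,\Phi(\xi_r))$ and $\mu_t^{N,\Phi,\xi}:=\mu_t^{N,\Phi(\xi)}$. The objects $\mu^{N,\Phi}$ and $w^{N,\Phi}$ are those associated with \eqref{eq:system} after the agents have been renumbered, and renumbering preserves all our assumptions.

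\subsection{Compactness of hypergraphons of unbounded rank}

\begin{defi}[Cut distance]
The cut norm of $f\in L^1(I^r)$ is $\|f\|_\square:=\sup_Q|\int_Qf|$, where $Q$ ranges over all boxes. For sequences $w,\bar w$ with $|w_\ell|,|\bar w_\ell|\le W$, and a positive summable sequence $(\alpha_\ell)$, the labeled cut distance is
\[
d_\square(w,\bar w):=\sum_{\ell=1}^\infty\alpha_\ell\|w_\ell-\bar w_\ell\|_\square .
\]
The set $\mathcal H_W$ of UR-hypergraphons consists of the sequences $w$ in which every $w_\ell$ is symmetric with values in $[0,W]$.
\end{defi}

By dominated convergence, $d_\square(w^N,w)\to0$ if and only if $\|w^N_\ell-w_\ell\|_\square\to0$ for every $\ell$, whatever the choice of $(\alpha_\ell)$.

The next proposition is a version of the compactness theorem of Lov\'asz and Szegedy \cite{LS}, extended to all orders in \cite{RS}. We include a short proof so that nothing is left to quote. Its first step is the decomposition of Frieze and Kannan \cite{FK}, and its second step plays the role of the nested partitions of \cite{LS}. Taking a weak limit after reordering the vertices, in place of a martingale limit, is in the spirit of \cite{DH}.

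\begin{pro}[Compactness by sorting]\label{pro:compactness}
Let $(r_m)_{m\in\N}$ be positive integers, and let $f^N_m:I^{r_m}\to\R$, $m,N\in\N$, be uniformly bounded $N$-step functions. There are relabelings $\Phi_N$ and functions $f_m$ such that, along a subsequence, $(f^N_m)^{\Phi_N}\to f_m$ in cut norm and weakly in $L^2$, for every $m$.
\end{pro}

\begin{proof}
We may assume that $|f_m^N|\le1$.

\step{1}{Approximation by boxes.}
Fix $n\in\N$, and let $g$ be an $N$-step function with $\|g\|_{L^2}\le1$ and $\|g\|_\square>1/n$. The integral of $g$ over a box is affine in the measure of the intersection of any one side with any one cell. Hence the cut norm is attained at a box $Q$ whose sides are unions of cells. The number $c:=\int_Qg$ satisfies $1/n<|c|\le1$, and
\[
\|g-c\one_Q\|_{L^2}^2=\|g\|_{L^2}^2-2c^2+c^2|Q|<\|g\|_{L^2}^2-n^{-2}.
\]
Starting from $g=f^N_m$, we can therefore replace $g$ by $g-c\one_Q$ at most $n^2$ times. Adding zero terms if necessary, we obtain a sum $s^N_{m,n}$ of $n^2$ terms $c\one_Q$, with $|c|\le 1$ and sides that are unions of cells, such that
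\begin{equation}\label{eq:FK}
\|f^N_m-s^N_{m,n}\|_\square\le 1/n .
\end{equation}

\step{2}{Sorting.}
The sides of all these boxes, for all $m$ and $n$, are indexed by a countable set that does not depend on $N$. List them as $A_1^N,A_2^N,\ldots$, using the same enumeration for every $N$. Give each cell the infinite binary word whose $q$-th letter tells whether the cell lies in $A^N_q$. Let $\Phi_N$ arrange the cells in the lexicographic order of their words, with ties broken arbitrarily. Apply $\Phi_N$ to all the functions and sets above, keeping their names; this preserves \eqref{eq:FK}. Cells whose words share their first $q$ letters are now consecutive. Thus $A^N_q$ is a union of $2^q$ possibly empty intervals, for every $N$.

\step{3}{Extraction.}
Each $s^N_{m,n}$ is now described by its coefficients and by the endpoints of these intervals. These parameters are bounded, and their number does not depend on $N$. A diagonal argument gives a subsequence along which all of them converge and $f^N_m\rightharpoonup f_m$ in $L^2$ for every $m$. Then $s^N_{m,n}$ converges in $L^1$ to some $s_{m,n}$. Passing to the limit in the integral over each fixed box, \eqref{eq:FK} gives $\|f_m-s_{m,n}\|_\square\le1/n$. Therefore $\limsup_N\|f^N_m-f_m\|_\square\le2/n$ for every $n$.
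\end{proof}

\section{Characteristics of the Vlasov equation over UR-hypergraphons}\label{sec:characteristics}

In this section and the next we fix $\mu_0\in\mathcal P_\nu(\cZ)$ and Borel functions $w_\ell:I^{\ell+1}\to[-W,W]$. For a Borel map $y:\cZ\to\R^d$, define
\begin{equation}\label{eq:V}
V[y](z_0):=\sum_{\ell=1}^\infty\int_{\cZ^\ell}w_\ell(\xi_0,\bxi)\,K_\ell\big(y(z_0),\ldots,y(z_\ell)\big)\,d\mu_0(z_1)\cdots d\mu_0(z_\ell).
\end{equation}

\begin{pro}[Limit flow]\label{pro:flow}
Under Assumption \ref{as:kernels}, there is a Borel map $(t,z)\in\R_+\times\cZ\mapsto Y_t(z)\in\R^d$, of class $C^1$ in $t$, such that for all $t,x,x',\xi$,
\begin{equation}\label{eq:flow}
\partial_tY_t=V[Y_t],\qquad Y_0(x,\xi)=x,\qquad |Y_t(x,\xi)-Y_t(x',\xi)|\le e^{Lt}|x-x'| .
\end{equation}
The measures $\mu_t^\xi:=Y_t(\cdot,\xi)_\#\mu_0^\xi$ form a distributional solution of \eqref{eq:vlasov}--\eqref{eq:force}, which is Lipschitz in time for every $d_{p,\nu}$.
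\end{pro}

\begin{proof}
The map $V[y]$ is Borel, $|V[y]|\le B$, and $\sup|V[y]-V[y']|\le L\sup|y-y'|$. So the equation for the displacement $Y_t(x,\xi)-x$ is a globally Lipschitz ODE in the Banach space of bounded Borel maps $\cZ\to\R^d$ with the supremum norm. It has a global $C^1$ solution starting from $0$. Being continuous in $t$ and Borel in $z$, the map $Y$ is jointly Borel.

By the definition of $\mu_t$, the equation reads $\partial_tY_t(x,\xi)=F_w[\mu_t](Y_t(x,\xi),\xi)$. Since $F_w[\mu_t](\cdot,\xi)$ is $L$-Lipschitz, Gr\"onwall's lemma gives the inequality in \eqref{eq:flow}. From $|\partial_tY_t|\le B$ we get $\dBL(\mu_t^\xi,\mu_s^\xi)\le B|t-s|$ for all $\xi$. Finally, \eqref{eq:weak} follows by integrating
\[
\frac{d}{dt}\psi(t,Y_t(x,\xi),\xi)=\big(\partial_t\psi+F_w[\mu_t]\cdot\nabla_x\psi\big)(t,Y_t(x,\xi),\xi)
\]
with respect to $dt\,d\mu_0(x,\xi)$.
\end{proof}

\section{Consistency of the discrete force}\label{sec:consistency}

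We first observe that convergence in cut norm can be tested against any fixed integrable function. This is a variant of a standard fact on graphons, see \cite[Lemma 8.22]{Lo}.

\begin{lem}[Fixed test functions]\label{lem:cut}
Let $u^N:I^{\ell+1}\to\R$ be uniformly bounded Borel functions with $\|u^N\|_\square\to0$. For every $g\in L^1(\cZ\times I^\ell,\mu_0\otimes\nu^{\otimes\ell})$,
\[
P_N(g):=\int_\cZ\Big|\int_{I^\ell}u^N(\xi_0,\bxi)\,g(z_0,\bxi)\,d\bxi\Big|\,d\mu_0(z_0)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The $P_N$ are seminorms, and $P_N(g)\le\sup|u^N|\,\|g\|_{L^1}$. It is thus enough to consider $g=\one_{A\times Q}$, with $A\subset\cZ$ a Borel set and $Q\subset I^\ell$ a box, since these functions span a dense subspace. For such $g$,
\[
P_N(g)\le\int_I\Big|\int_Qu^N(\xi_0,\bxi)\,d\bxi\Big|\,d\xi_0\le2\|u^N\|_\square,
\]
by splitting $I$ according to the sign of the inner integral.
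\end{proof}

The following lemma is the only place where independence is used. The computation is modeled on the classical variance bound for $U$-statistics \cite{Ho}. We write $z^N(\xi):=(X_0^N(\xi),\xi)\in\cZ$.

\begin{lem}[Consistency]\label{lem:consistency}
Let Assumption \ref{as:weights} hold and let the initial data be independent. Suppose that, along some sequence $N\to\infty$,
\begin{equation}\label{eq:H}
\|w^N_\ell-w_\ell\|_\square\to0\quad\text{for every }\ell,\qquad \delta_N:=d_{1,\nu}(\lambda^N,\mu_0)\to0 .
\end{equation}
Fix $\ell$. Let $G:\cZ^{\ell+1}\to\R^d$ be bounded, Borel, and Lipschitz in $(x_0,\ldots,x_\ell)$ uniformly in the labels. Set
\begin{align*}
\bar G(z_0,\bxi)&:=\int_{\R^{d\ell}}G(z_0,\ldots,z_\ell)\,d\mu_0^{\xi_1}(x_1)\cdots d\mu_0^{\xi_\ell}(x_\ell),\\
h_N(z_0,\ldots,z_\ell)&:=w^N_\ell(\xi_0,\bxi)\,G(z_0,\ldots,z_\ell)-w_\ell(\xi_0,\bxi)\,\bar G(z_0,\bxi),\\
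r_N(\xi_0)&:=\int_{I^\ell}h_N\big(z^N(\xi_0),\ldots,z^N(\xi_\ell)\big)\,d\bxi .
\end{align*}
Then $\E\|r_N\|_{L^2(I)}^2\to0$.
\end{lem}

\begin{proof}
Consider the scalar product
\[
H_N(z_0,\ldots,z_{2\ell}):=h_N(z_0,z_1,\ldots,z_\ell)\cdot h_N(z_0,z_{\ell+1},\ldots,z_{2\ell}).
\]
There is a constant $C$, independent of $N$ and of the labels, such that $|H_N|\le C$ and $H_N$ is $C$-Lipschitz in each $x_k$. Expanding the square, we find
\begin{align*}
\E\|r_N\|_{L^2(I)}^2&=\int_{I^{2\ell+1}}\E\,H_N\big(z^N(\xi_0),\ldots,z^N(\xi_{2\ell})\big)\,d\xi_0\cdots d\xi_{2\ell}\\
&\le\int_{\cZ^{2\ell+1}}H_N\,d(\lambda^N)^{\otimes(2\ell+1)}+\binom{2\ell+1}{2}\frac{2C}N\\
&\le\int_{\cZ^{2\ell+1}}H_N\,d\mu_0^{\otimes(2\ell+1)}+\binom{2\ell+1}{2}\frac{2C}N+(2\ell+1)C\delta_N .
\end{align*}
For the first inequality, note that the $2\ell+1$ labels lie in distinct cells outside a set of measure at most $\binom{2\ell+1}{2}/N$. When they do, the variables $X^N_0(\xi_k)$ are independent with laws $\lambda^{N,\xi_k}$. For the second, replace $\lambda^{N,\xi_k}$ by $\mu_0^{\xi_k}$ for one $k$ at a time, at the cost $C\,\dBL(\lambda^{N,\xi_k},\mu_0^{\xi_k})$, and integrate over the labels.

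By Fubini's theorem and the definition of $\bar G$,
\[
\int_{\cZ^{2\ell+1}}H_N\,d\mu_0^{\otimes(2\ell+1)}=\int_\cZ\Big|\int_{I^\ell}(w^N_\ell-w_\ell)(\xi_0,\bxi)\,\bar G(z_0,\bxi)\,d\bxi\Big|^2d\mu_0(z_0).
\]
The inner integral is bounded by $2W\sup|G|$. Hence the right-hand side tends to $0$ by Lemma \ref{lem:cut}, applied to each component of $\bar G$.
\end{proof}

\begin{rem}[Overlapping groups]
In the proof of \cite[Lemma 3.2]{APP}, the contributions of two different but overlapping groups are treated as uncorrelated. They are correlated in general. If $d=1$ and $K_2(x,x_1,x_2)=\phi(x_1)+\phi(x_2)$, the groups $\{j,k\}$ and $\{j,k'\}$ of independent agents have covariance $\operatorname{Var}\phi(X_j)$. The proof above needs no such cancellation, since it discards the overlapping groups as a set of measure $O(1/N)$.
\end{rem}

\section{Mean-field limit}\label{sec:mean-field}

We can now state and prove the theorem of \cite{APP} in its precise form.

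\begin{theo}[Mean-field limit]\label{theo:main}
Let Assumptions \ref{as:kernels}--\ref{as:data} hold, and suppose that $X^N_{1,0},\ldots,X^N_{N,0}$ have a common law, which may depend on $N$. Then there exist a subsequence $N_k$, relabelings $\Phi_k$, a sequence $w=(w_\ell)_{\ell\in\N}$ with $|w_\ell|\le W$, and a distributional solution $\mu$ of \eqref{eq:vlasov}--\eqref{eq:force} such that, for all $T>0$ and $p\in[1,\infty)$, the curve $\mu$ is continuous for $d_{p,\nu}$ and
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}d_{p,\nu}\big(\E\mu_t^{N_k,\Phi_k},\mu_t\big)\to0,\qquad d_\square\big(w^{N_k,\Phi_k},w\big)\to0 .
\end{equation}
If the weights are nonnegative and symmetric, then $w\in\mathcal H_W$. Moreover, the agents follow the flow $Y$ of Proposition \ref{pro:flow} associated with $(w,\mu_0)$:
\begin{equation}\label{eq:pathwise}
\E\int_I\sup_{t\in[0,T]}\Big|X_t^{N_k}(\Phi_k(\xi))-Y_t\big(X_0^{N_k}(\Phi_k(\xi)),\xi\big)\Big|\,d\xi\to0 .
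\end{equation}
\end{theo}

\begin{rem}
This contains \cite[Theorem 6.1]{APP}, in which the exponent $p=\infty$ is also excluded. The additional conclusions are \eqref{eq:pathwise} and the fact that the measure-preserving maps $\Phi_k$ are permutations of the agents.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo:main}]
~

\step{1}{The limit objects.}
Apply Proposition \ref{pro:compactness} to the functions $w^N_\ell$, renumber the agents accordingly, and drop the relabelings and subsequences from the notation. We get $\|w^N_\ell-w_\ell\|_\square\to0$ for every $\ell$, which is the second half of \eqref{eq:main}. Weak limits preserve bounds, sign and symmetry. So we may take $w_\ell$ Borel with $|w_\ell|\le W$, and $w\in\mathcal H_W$ when the weights are nonnegative and symmetric.

The common laws of the initial data have bounded first moments. By Prokhorov's theorem they converge narrowly to some $\rho$ along a further subsequence. With $\mu_0^\xi:=\rho$ for all $\xi$, condition \eqref{eq:H} holds. Let $Y$ and $\mu$ be given by Proposition \ref{pro:flow}.

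\step{2}{Comparing the agents with the characteristics.}
For Borel $y:I\to\R^d$, let
\[
V_N[y](\xi_0):=\sum_{\ell=1}^\infty\int_{I^\ell}w^N_\ell(\xi_0,\bxi)\,K_\ell\big(y(\xi_0),\ldots,y(\xi_\ell)\big)\,d\bxi .
\]
Then \eqref{eq:system} reads $\partial_tX^N_t=V_N[X^N_t]$, and Assumptions \ref{as:kernels} and \ref{as:weights} give
\[
|V_N[y]|\le B,\qquad\|V_N[y]-V_N[y']\|_{L^1(I)}\le L\|y-y'\|_{L^1(I)}.
\]
Define the comparison trajectories, their residual and the error by
\[
Z^N_t(\xi):=Y_t(z^N(\xi)),\qquad R^N_t:=V_N[Z^N_t]-\partial_tZ^N_t,\qquad D_N(t):=\E\int_I\sup_{s\le t}|X^N_s-Z^N_s|\,d\xi .
\]
Since $Z_0^N=X_0^N$, we have $D_N(t)\le2Bt$ and
\[
X^N_t-Z^N_t=\int_0^t\big(V_N[X^N_s]-V_N[Z^N_s]+R^N_s\big)\,ds .
\]
Hence $D_N(t)\le\int_0^t\big(LD_N(s)+\E\|R^N_s\|_{L^1(I)}\big)\,ds$, and Gr\"onwall's lemma yields
\begin{equation}\label{eq:gronwall}
D_N(T)\le e^{LT}\int_0^T\E\|R^N_t\|_{L^1(I)}\,dt .
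\end{equation}

\step{3}{The residual vanishes.}
For fixed $t$ and $\ell$, the function
\[
G(z_0,\ldots,z_\ell):=K_\ell\big(Y_t(z_0),\ldots,Y_t(z_\ell)\big)
\]
does not depend on $N$, and it satisfies the hypotheses of Lemma \ref{lem:consistency} by \eqref{eq:flow}. Call $r_N^{t,\ell}$ the corresponding function $r_N$. By \eqref{eq:V}, it is the difference between the $\ell$-th terms of $V_N[Z_t^N](\xi_0)$ and of $\partial_tZ^N_t(\xi_0)=V[Y_t](z^N(\xi_0))$. Thus
\[
R^N_t=\sum_{\ell=1}^\infty r_N^{t,\ell},\qquad|r_N^{t,\ell}|\le2WB_\ell,\qquad\E\|r_N^{t,\ell}\|_{L^1(I)}\to0,
\]
the last by Lemma \ref{lem:consistency} and the Cauchy--Schwarz inequality. Dominated convergence in $(t,\ell)$ and \eqref{eq:gronwall} give $D_N(T)\to0$, which is \eqref{eq:pathwise}.

\step{4}{Convergence of the laws.}
The law of $Z^N_t(\xi)$ and the measure $\mu_t^\xi$ are the images of $\lambda^{N,\xi}$ and $\mu_0^\xi$ under the same $e^{Lt}$-Lipschitz map $Y_t(\cdot,\xi)$. Therefore
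\[
\dBL\big(\E\mu_t^{N,\xi},\mu_t^\xi\big)\le\E|X^N_t(\xi)-Z^N_t(\xi)|+e^{Lt}\dBL(\lambda^{N,\xi},\mu_0^\xi).
\]
Integrating in $\xi$, we get $\sup_{t\le T}d_{1,\nu}(\E\mu^N_t,\mu_t)\le D_N(T)+e^{LT}\delta_N\to0$. By \eqref{eq:dp}, this is the first half of \eqref{eq:main}.
\end{proof}

The common law was used only to check \eqref{eq:H}. Sorting the initial laws together with the weights removes this hypothesis, which answers the question raised in \cite[Remark 6.2]{APP}. For binary interactions, results of this kind are in \cite{Zh,CP}.

\begin{cor}[Different initial laws]\label{cor:non-iid}
The conclusions of Theorem \ref{theo:main} hold under Assumptions \ref{as:kernels}--\ref{as:data} alone.
\end{cor}

\begin{proof}
Let $(\phi_m)$ be dense in the unit ball of $C_0(\R^d)$. In Step 1, apply Proposition \ref{pro:compactness} to the $w^N_\ell$ together with the $N$-step functions $\xi\mapsto\int\phi_m\,d\lambda^{N,\xi}$. On $I$ we have $\|\cdot\|_{L^1}\le2\|\cdot\|_\square$. So, after relabeling and extraction, these last functions converge in $L^1$, and along a further subsequence they all converge almost everywhere. Hence, for a.e.\ $\xi$, the measures $\lambda^{N,\xi}$ converge vaguely to a measure $\mu_0^\xi$.

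By Fatou's lemma and Assumption \ref{as:data}, $\liminf_N\int|x|\,d\lambda^{N,\xi}<\infty$ for a.e.\ $\xi$. For such $\xi$, some subsequence of $(\lambda^{N,\xi})_N$ is tight. Then $\mu_0^\xi$ has mass one, and the vague convergence is narrow. Set $\mu_0^\xi:=\delta_0$ on a Borel null set containing the remaining labels. The family $\mu_0$ is Borel as a pointwise limit of Borel families off that set, and $\delta_N\to0$ by dominated convergence. Thus \eqref{eq:H} holds, and Steps 2--4 apply unchanged.
\end{proof}

\section{Conclusions and perspectives}\label{sec:conclusions}

The mean-field limit over dense hypergraphs of unbounded rank follows from one fact: the limit characteristics almost solve the particle system. Each order of interaction is treated separately, and the infinitely many orders are summed by dominated convergence. Compactness serves only to produce \eqref{eq:H}. If \eqref{eq:H} is known for given hypergraphs and initial laws, Steps 2--4 give convergence along the whole sequence without relabeling.

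Like \cite[Theorem 6.1]{APP}, our theorem gives no rate of convergence. We do not recover the quantitative stability estimate \cite[Theorem 5.1]{APP}, which is of independent interest. Given the convergence \eqref{eq:H}, the only non-quantitative estimate in our argument is the density step in Lemma \ref{lem:cut}, so a rate for Lipschitz kernels would follow from a quantitative form of that step for the functions $\bar G$ generated by the flow. Sparse hypergraphs, for which Assumption \ref{as:weights} fails, lie outside the scope of this proof.

\end{document}
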